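# A short proof of the Erdős–Kac theorem for abelian extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that the number of ramified primes in a random abelian extension of a number field, with given Galois group and ordered by any counting function, is asymptotically normal. We give a short proof from class field theory and Chebotarev's theorem. The main step is to solve a first-order linear differential equation. The same argument gives the joint distribution of the numbers of primes of each ramification type.

## 1. Introduction

Let $k$ be a number field with absolute Galois group $\Gamma$, decomposition groups $D_v$ and inertia groups $I_{\mathfrak p}$. Let $G$ be a nontrivial finite abelian group of exponent $r$, written additively. Homomorphisms of topological groups are always continuous.

A *weight* is a function $w:G\to\mathbb Z_{\ge0}$ that vanishes exactly at $0$ and satisfies $w(jg)=w(g)$ for $j$ prime to $r$. Thus $w(g)$ depends only on $\langle g\rangle$, and we may speak of the weight of a cyclic subgroup. A *counting function* of weight $w$ is a function on $\operatorname{Hom}(\Gamma,G)$ of the form
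$$H(\varphi)=\prod_v H_v(\varphi|_{D_v}),$$
where $H_{\mathfrak p}(\varphi|_{D_{\mathfrak p}})=(\mathrm N\mathfrak p)^{w(\varphi(I_{\mathfrak p}))}$ for all but finitely many primes $\mathfrak p\nmid |G|$. At the remaining places, $H_v$ is an arbitrary positive function.

Let $a$ be the least positive value of $w$. The group $\operatorname{Gal}(k(\mu_r)/k)\subseteq(\mathbb Z/r\mathbb Z)^\times$ acts on $G$ by multiplication. Let $b\ge1$ be the number of its orbits on $w^{-1}(a)$. Write $\mathcal F(X)$ for the set of surjections $\varphi:\Gamma\to G$ with $H(\varphi)\le X$, and $\omega(\varphi)$ for the number of prime ideals at which $\varphi$ ramifies.

**Theorem 1** (Miller [M, Theorems 1.5 and 4.1]). *For all $k,G,H$ as above and every interval $I\subseteq\mathbb R$,*
$$\lim_{X\to\infty}\frac1{\#\mathcal F(X)}\,\#\left\{\varphi\in\mathcal F(X):\frac{\omega(\varphi)-b\log\log X}{\sqrt{b\log\log X}}\in I\right\}=\frac1{\sqrt{2\pi}}\int_Ie^{-t^2/2}\,dt .$$

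The norm of the discriminant has weight $w(g)=|G|(1-1/\operatorname{ord}g)$. In that case $b=(|G[\ell]|-1)/[k(\mu_\ell):k]$, where $\ell$ is the least prime dividing $|G|$. Each $G$-extension comes from $|\operatorname{Aut}G|$ surjections, so Theorem 1 contains [M, Theorem 1.1].

### Previous work

The prototype is the theorem of Erdős and Kac [EK]. Lemke Oliver and Thorne [LT] proved its analogue for $S_d$-fields of degree $2\le d\le5$ over $\mathbb Q$. Abelian extensions were counted by Wright [Wr] and Wood [Wo], and in greater generality in [FLN, AO, T]. For these extensions, ramification at different primes need not be independent [Wo].

The only proof of Theorem 1 known to me is Miller's, which has two parts.

1. It counts extensions ramified at prescribed primes, with a power-saving error that is uniform in those primes. This uses meromorphic continuation and growth bounds for the counting series [A1], non-cancellation of their poles [AO], and an explicit Tauberian theorem [A2].
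2. It develops cumulant estimates for mixtures of Bernoulli processes on algebraic probability spaces. These control the dependence between primes and the lower-order terms of the count, and lead to a general criterion [M, Theorem 2.4].

### What is new

We prove Theorem 1 in full with neither part, and without assuming any theorem that counts extensions. Miller's general criterion is neither used nor reproved. We share with [M] only the standard parametrisation in §2, which goes back to [Wr, Wo].

The characteristic function of $\omega$ is a finite combination of mean values of multiplicative functions twisted by $z^\omega$, where $z\to1$. Lemma 4 expresses each such mean value as an explicit factor times the mean value at a *fixed* height, up to a small error. The explicit factor gives the Gaussian. The dependence between primes affects only the mean value at the fixed height. That is a finite sum, so the twist disappears from it as $z\to1$.

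Using $z^\omega$ to prove Erdős–Kac theorems is an idea of Rényi and Turán [RT]. Turning Chebyshev's identity into an integral or differential equation is the method of Wirsing [Wi] and Levin–Fainleib [LF]. We prove what we need of it directly.

The proof occupies §§2–5. In §6 we deduce a multivariate theorem, suggested as a problem in [M, §1.1.1].

### Standard results used

**Class field theory** [N, Chapter VI]. Let $S$ be a finite set of places containing the infinite places and a set of primes generating the class group. Let $U$ be the (finitely generated) group of $S$-units, embedded diagonally in
$$J=\prod_{v\in S}k_v^\times\times\prod_{\mathfrak p\notin S}\mathcal O_{\mathfrak p}^\times .$$
Homomorphisms $\varphi:\Gamma\to G$ correspond bijectively to homomorphisms $\chi:J\to G$ vanishing on $U$. Corresponding maps have the same image. For $v\in S$, the restriction $\chi|_{k_v^\times}$ determines $\varphi|_{D_v}$. For $\mathfrak p\notin S$, we have $\chi(\mathcal O_{\mathfrak p}^\times)=\varphi(I_{\mathfrak p})$.

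**Chebotarev's theorem** [LO]. Put $E(y)=y/(1+\log y)^2$ for $y\ge1$. If $K/k$ is a fixed finite Galois extension and $F$ is a class function on $\operatorname{Gal}(K/k)$ with mean $\overline F$, then, summing over unramified primes,
$$\sum_{\mathrm N\mathfrak p\le y}F(\operatorname{Frob}_{\mathfrak p})\log\mathrm N\mathfrak p=\overline F\,y+O(E(y)).$$
This is weaker than the classical error term $O(ye^{-c\sqrt{\log y}})$.

**Lévy's theorem** [B, §§26, 29]. Random vectors converge in law to a given distribution if their characteristic functions converge pointwise to its characteristic function.

## 2. Reduction to multiplicative functions

Fix one surjection $\varphi_0:\Gamma\to G$. One exists because $G$ is a quotient of $\operatorname{Gal}(k(\mu_Q)/k)=(\mathbb Z/Q\mathbb Z)^\times$ when $Q$ is a product of enough distinct primes that are $1\bmod r$ and unramified in $k$.

Choose $S$ as above, containing also the exceptional places of $H$, the primes ramified in $\varphi_0$, and the primes that divide $|G|$ or have norm at most $|G|$. From now on $\mathfrak p\notin S$, and implied constants may depend on $k,G,H,S$.

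An *atom over $\mathfrak p$* is a nonzero homomorphism $\xi:\mathcal O_{\mathfrak p}^\times\to G$. It factors through the cyclic group $(\mathcal O_k/\mathfrak p)^\times$, so there are fewer than $|G|$ atoms over each prime. Put
$$w(\xi)=w(\operatorname{im}\xi),\qquad |\xi|=(\mathrm N\mathfrak p)^{w(\xi)/a}\ge \mathrm N\mathfrak p .$$

The letters $m,n$ denote elements of $\bigoplus_{\mathfrak p}\operatorname{Hom}(\mathcal O_{\mathfrak p}^\times,G)$. We regard $n$ as a finite set of atoms over distinct primes, like a squarefree integer. Let $\omega(n)$ be its number of atoms, and put $|n|=\prod_{\xi\in n}|\xi|$. Call a function $f$ *multiplicative* if $f(n)=\prod_{\xi\in n}f(\xi)$.

A homomorphism $J\to G$ is a pair $(\psi,n)$, where $\psi$ lies in the finite group $\operatorname{Hom}(\prod_{v\in S}k_v^\times,G)$. If this pair corresponds to $\varphi$, we write $n=n_\varphi$. Then
$$H(\varphi)^{1/a}=h_\psi|n_\varphi|,\qquad \omega(\varphi)=\omega(n_\varphi)+O(1),\tag{1}$$
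where $h_\psi>0$ depends only on $\psi$.

Let $B$ be the group of complex characters of the finite group $\operatorname{Hom}(U,G)$. Let $\mu$ be the Möbius function of the lattice of subgroups of $G$. The indicator that $(\psi,n)$ vanishes on $U$ and is surjective equals
$$\frac1{|B|}\sum_{\beta\in B}\beta(\psi|_U)\,\beta(n|_U)\sum_{\operatorname{im}\psi\subseteq G'\subseteq G}\mu(G',G)\,\mathbf 1[\operatorname{im}n\subseteq G'].$$
Summing over $\psi$ and $n$ gives, for all $x>0$ and $z\in\mathbb C$,
$$\sum_{\varphi\in\mathcal F(x^a)}z^{\omega(n_\varphi)}=\sum_j\alpha_j\sum_{|n|\le x/h_j}f_j(n)z^{\omega(n)}.\tag{2}$$
Here $j$ runs over a fixed finite set, $\alpha_j\in\mathbb C$ and $h_j>0$ are constants, and each $f_j$ has the form
$$f(n)=\beta(n|_U)\,\mathbf 1[\operatorname{im}n\subseteq G'].\tag{3}$$
Functions of this form are multiplicative and satisfy $|f|\le1$. The constant function $1$ is one of them.

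## 3. Sums over atoms

Write $\theta_f(y)=\sum_{|\xi|\le y}f(\xi)\log|\xi|$.

**Lemma 2.** *If $f$ has the form (3), there is a constant $\kappa_f$ such that $\theta_f(y)=\kappa_fy+O(E(y))$. For $f=1$, this constant is $b$.*

*Proof.* Atoms of weight greater than $a$ contribute $O(y^{a/(a+1)}\log y)=O(E(y))$. By Chebotarev's theorem, it suffices to show that
$$\sum_{\xi\text{ over }\mathfrak p,\ w(\xi)=a}f(\xi)\tag{4}$$
depends only on the Frobenius class of $\mathfrak p$ in $K=k(\mu_r,U^{1/r})$, and has mean $b$ when $f=1$. The extension $K/k$ is finite, Galois and unramified outside $S$.

Let $\mathfrak P$ be any prime of $K$ above $\mathfrak p$, with Frobenius $\sigma$. Put $q=\mathrm N\mathfrak p$ and $d=\gcd(r,q-1)$. Since $\sigma$ acts on $\mu_r$ by the $q$-th power, it determines $d$. Define the surjection
$$\rho:\mathcal O_{\mathfrak p}^\times\to\mu_d,\qquad \rho(\varepsilon)\equiv\varepsilon^{(q-1)/d}\pmod{\mathfrak P}.$$
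Its kernel is the group of $r$-th powers. Hence the atoms over $\mathfrak p$ are the maps $\gamma\circ\rho$ with $0\ne\gamma\in\operatorname{Hom}(\mu_d,G)$. For $\varepsilon\in U$ we have $\rho(\varepsilon)=\sigma(\varepsilon^{1/d})/\varepsilon^{1/d}$. So the image of $\gamma\circ\rho$ and its restriction to $U$ depend only on $\gamma$ and $\sigma$. Therefore (4) depends only on $\sigma$. As $\mathfrak P$ was arbitrary, it depends only on the conjugacy class of $\sigma$.

Fix a generator $\zeta$ of $\mu_r$, and give $\gamma\circ\rho$ the *label* $g=\gamma(\zeta^{r/d})$. This identifies the atoms over $\mathfrak p$ with the nonzero $g\in G$ satisfying $qg=g$, and preserves weights. For $f=1$, the sum (4) thus counts the fixed points of $\sigma$ on $w^{-1}(a)$. Its mean is $b$ by Burnside's lemma. ∎

**Corollary 3.** *For $1<s\le2$ we have $Z(s):=\sum_n|n|^{-s}\asymp(s-1)^{-b}$.*

*Proof.* Since $\int_1^\infty E(y)y^{-2}\,dy<\infty$, Lemma 2 gives
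$$\sum_\xi\frac{\log|\xi|}{|\xi|^s}=s\int_1^\infty\frac{\theta_1(y)}{y^{s+1}}\,dy=\frac b{s-1}+O(1).$$
Integrating from $s$ to $2$ gives $\sum_\xi|\xi|^{-s}=b\log\frac1{s-1}+O(1)$. Now take logarithms in $Z(s)=\prod_{\mathfrak p}\bigl(1+\sum_{\xi\text{ over }\mathfrak p}|\xi|^{-s}\bigr)$, using $\sum_{\mathfrak p}(\mathrm N\mathfrak p)^{-2}<\infty$. ∎

## 4. The differential equation

For $u\ge1$, define the normalised mean value
$$A_f(u)=\frac1{e^uu^{b-1}}\sum_{|n|\le e^u}f(n).$$

**Lemma 4.** *Let $f$ be multiplicative with $|f|\le1$. Suppose that $|\theta_f(y)-\kappa y|\le CE(y)$ for all $y\ge1$. Then $|\kappa|\le b$, and*
$$A_f(u)=(u/u_0)^{\kappa-b}A_f(u_0)+O(1/u_0)\qquad(u\ge u_0\ge1).$$
*The implied constant depends on $f$ and $\kappa$ only through $C$.*

*Proof.* The inequality $|\theta_f|\le\theta_1$ gives $|\kappa|\le b$. Put $x=e^u$ and $M(x)=\sum_{|n|\le x}f(n)$. Insert $u=\log(x/|n|)+\sum_{\xi\in n}\log|\xi|$, and write $n=m\sqcup\{\xi\}$ in the second term. This gives Chebyshev's identity
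$$uM(x)=\sum_{|m|\le x}f(m)\left(\log\frac x{|m|}+\sideset{}{'}\sum_{|\xi|\le x/|m|}f(\xi)\log|\xi|\right),\tag{5}$$
where the dash omits the atoms over primes already used by $m$.

*Step 1: an upper bound.* Take $f=1$ in (5). The bracket is $O(x/|m|)$ by Lemma 2. Also $\sum_{|m|\le x}1/|m|\le eZ(1+1/u)\ll u^b$ by Corollary 3. Hence
$$\#\{n:|n|\le y\}\ll y(1+\log y)^{b-1}\qquad(y\ge1).\tag{6}$$
Splitting into the ranges $e^j\le x/|m|<e^{j+1}$, we deduce
$$\sum_{|m|\le x}E(x/|m|)\ll\sum_{0\le j\le u}xe^{-j}u^{b-1}\cdot\frac{e^j}{(1+j)^2}\ll xu^{b-1}.\tag{7}$$

*Step 2: the equation.* Return to general $f$. A pair $(m,\xi)$ omitted from (5) has $m=m'\sqcup\{\xi'\}$, with $\xi$ and $\xi'$ over the same prime $\mathfrak p$. Then $(\mathrm N\mathfrak p)^2\le|\xi||\xi'|\le y'$, where $y'=x/|m'|$. For a given $m'$ there are $O(\sqrt{y'})$ choices of $(\xi,\xi')$, each contributing at most $\log y'$ in absolute value. Since $\sqrt{y'}\log y'\ll E(y')$, removing the dash costs $O(xu^{b-1})$ by (7).

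Without the dash, and with $y=x/|m|$, the bracket in (5) is
$$\log y+\theta_f(y)=\kappa(y-1)+O(E(y)).$$
Using (7) again and dividing by $x$, we obtain
$$ue^{-u}M(e^u)=\kappa L(u)+O(u^{b-1}),\tag{8}$$
where
$$L(u)=\sum_{|m|\le e^u}f(m)\left(\frac1{|m|}-e^{-u}\right)=\int_0^ue^{-t}M(e^t)\,dt.$$

*Step 3: the solution.* The function $L$ is continuous and piecewise $C^1$, and (8) says that $tL'(t)-\kappa L(t)\ll t^{b-1}$ for $t\ge1$. Integrate the derivative of $t^{-\kappa}L(t)$ and use $\operatorname{Re}\kappa\le b$:
$$L(u)-\Bigl(\frac u{u_0}\Bigr)^{\kappa}L(u_0)=\int_{u_0}^u\Bigl(\frac ut\Bigr)^{\kappa}\bigl(tL'(t)-\kappa L(t)\bigr)\frac{dt}t\ll u^b\int_{u_0}^u\frac{dt}{t^2}\le\frac{u^b}{u_0}.$$
Multiply by $\kappa u^{-b}$. By (8), we have $\kappa t^{-b}L(t)=A_f(t)+O(1/t)$ at both $t=u$ and $t=u_0$. Since $|(u/u_0)^{\kappa-b}|\le1$, the lemma follows. ∎

## 5. Proof of Theorem 1

Fix $\tau\in\mathbb R$, let $X\to\infty$, and put
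$$x=X^{1/a},\qquad u=\log x,\qquad\lambda=b\log u,\qquad z=e^{i\tau/\sqrt\lambda}.$$

**The terms of (2).** Fix $j$, and write $f=f_j$ and $u'=u-\log h_j$. We claim that there is a constant $c_j$, independent of $\tau$, such that
$$e^{-i\tau\sqrt\lambda}A_{fz^\omega}(u')\longrightarrow c_je^{-\tau^2/2}.\tag{9}$$
The function $fz^\omega$ is multiplicative and bounded by $1$, and $\theta_{fz^\omega}=z\theta_f$. So Lemmas 2 and 4 give, uniformly in $z$ and $1\le u_0\le u'$,
$$A_{fz^\omega}(u')=(u'/u_0)^{\kappa_fz-b}A_{fz^\omega}(u_0)+O(1/u_0).\tag{10}$$
For fixed $u_0$ we have $A_{fz^\omega}(u_0)\to A_f(u_0)$, because this is a finite sum and $z\to1$. There are two cases.

* Suppose $\kappa_f\ne b$. Since $|\kappa_f|\le b$, we have $\operatorname{Re}\kappa_f<b$. Hence $(u'/u_0)^{\kappa_fz-b}\to0$ for fixed $u_0$. Put $c_j=0$.

* Suppose $\kappa_f=b$. Lemma 4 for $f$ itself shows, by Cauchy's criterion, that $A_f(u_0)$ has a limit $c_j$ as $u_0\to\infty$. For fixed $u_0$, Taylor expansion of $z$ gives
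$$(u'/u_0)^{b(z-1)}=\exp\bigl(\lambda(z-1)+o(1)\bigr)=\exp\bigl(i\tau\sqrt\lambda-\tau^2/2+o(1)\bigr).$$

In both cases, (9) follows from (10) by letting first $X\to\infty$ and then $u_0\to\infty$.

Substituting (9) into (2), and putting $c=\sum_j\alpha_jc_j/h_j$, we get
$$\frac1{xu^{b-1}}\sum_{\varphi\in\mathcal F(X)}\exp\left(i\tau\,\frac{\omega(n_\varphi)-\lambda}{\sqrt\lambda}\right)\longrightarrow c\,e^{-\tau^2/2}.\tag{11}$$
At $\tau=0$ this says that $\#\mathcal F(x^a)=(c+o(1))\,x(\log x)^{b-1}$.

**The constant $c$ is nonzero.** The surjection $\varphi_0$ is unramified outside $S$, so it corresponds to a pair $(\psi_0,0)$. Thus $\psi_0$ is surjective and vanishes on $U$. It follows that every pair $(\psi_0,n)$ with $n|_U=0$ corresponds to a surjection. For $1<s\le2$, therefore,
$$\sum_{\varphi\text{ surjective}}H(\varphi)^{-s/a}\gg\sum_{n|_U=0}|n|^{-s}=\frac1{|B|}\sum_{\beta\in B}\prod_{\mathfrak p}\left(1+\sum_{\xi\text{ over }\mathfrak p}\frac{\beta(\xi|_U)}{|\xi|^s}\right).$$
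Each Euler factor is real, by the symmetry $\xi\mapsto-\xi$. It is positive, because the inner sum has absolute value less than $|G|/\mathrm N\mathfrak p<1$. So the right side is at least the term of the trivial character, which is $Z(s)/|B|\gg(s-1)^{-b}$.

The left side equals $s\int_0^\infty\#\mathcal F(y^a)\,y^{-s-1}\,dy$. If $c$ were $0$, this would be $o((s-1)^{-b})$ as $s\downarrow1$, since $\int_1^\infty y^{-s}(\log y)^{b-1}dy=(b-1)!\,(s-1)^{-b}$. Hence $c\neq0$.

**Conclusion.** Divide (11) by its case $\tau=0$. For $\varphi$ uniform in $\mathcal F(X)$, the characteristic function of $(\omega(n_\varphi)-\lambda)/\sqrt\lambda$ tends to $e^{-\tau^2/2}$. By Lévy's theorem, this variable converges in law to a standard normal variable. Finally, $\omega(\varphi)=\omega(n_\varphi)+O(1)$ and $\lambda=b\log\log X+O(1)$, and these bounded differences do not change the limit. ∎

## 6. Ramification types

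Recall the fixed generator $\zeta$ of $\mu_r$. At a prime $\mathfrak p\nmid|G|$ with uniformiser $\pi$, the restriction $\varphi|_{I_{\mathfrak p}}$ factors through the tame character
$$I_{\mathfrak p}\twoheadrightarrow\mu_r,\qquad\iota\mapsto\iota(\pi^{1/r})/\pi^{1/r}.$$
This gives a homomorphism $\mu_r\to G$. The orbit of the image of $\zeta$ under $\operatorname{Gal}(k(\mu_r)/k)$ is the *ramification type* of $\varphi$ at $\mathfrak p$, as in [M, §3.2]. Let $\mathfrak S_1,\dots,\mathfrak S_b$ be the orbits of weight $a$, and let $\omega_\nu(\varphi)$ count the primes of type $\mathfrak S_\nu$.

**Theorem 5.** *For $\varphi$ uniform in $\mathcal F(X)$, the vector*
$$\left(\frac{\omega_\nu(\varphi)-\log\log X}{\sqrt{\log\log X}}\right)_{1\le\nu\le b}$$
*converges in law to a vector of independent standard normal variables. The number of all other ramified primes has bounded mean.*

*Proof.* The primes in $S$ contribute $O(1)$ and can be ignored. In the notation of Lemma 2, the local Artin symbol of a unit $\varepsilon$ multiplies $\pi^{1/d}$ by $\rho(\varepsilon)^{-1}$ [N, Chapter V, §3]. Hence an atom has type $\mathfrak S_\nu$ exactly when its label lies in the orbit $-\mathfrak S_\nu$.

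The proof of Lemma 2 therefore shows that the atoms of type $\mathfrak S_\nu$ contribute $\kappa_{f,\nu}y+O(E(y))$ to $\theta_f(y)$, where $\sum_\nu\kappa_{f,\nu}=\kappa_f$. Burnside's lemma for a single orbit gives $\kappa_{1,\nu}=1$, so $|\kappa_{f,\nu}|\le1$. In particular, $\kappa_f=b$ forces every $\kappa_{f,\nu}$ to equal $1$.

Fix $\tau_1,\dots,\tau_b\in\mathbb R$ and put $z_\nu=e^{i\tau_\nu/\sqrt{\log u}}$. In (2) and §5, replace $z^{\omega(n)}$ by the multiplicative function $\prod_\nu z_\nu^{\omega_\nu(n)}$, where $\omega_\nu(n)$ counts the atoms of type $\mathfrak S_\nu$ in $n$. Lemma 4 applies uniformly, with $\kappa=\sum_\nu\kappa_{f,\nu}z_\nu\to\kappa_f$. If $\kappa_f\ne b$, then $(u'/u_0)^{\kappa-b}\to0$ as before. If $\kappa_f=b$, then
$$(u'/u_0)^{\kappa-b}=\prod_\nu\exp\bigl(i\tau_\nu\sqrt{\log u}-\tau_\nu^2/2+o(1)\bigr).$$
The constants $c_j$ are unchanged. So the joint characteristic function tends to $\prod_\nu e^{-\tau_\nu^2/2}$, and Lévy's theorem gives the first assertion.

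By (1) and (6), a given atom $\xi$ lies in $n_\varphi$ for $O(xu^{b-1}/|\xi|)$ of the $\varphi\in\mathcal F(X)$. The second assertion follows because $\#\mathcal F(X)\asymp xu^{b-1}$ and $\sum_{w(\xi)>a}1/|\xi|<\infty$. ∎

## References

[A1] B. Alberts, *Power savings for counting (twisted) abelian extensions of number fields*, arXiv:2402.03475.

[A2] B. Alberts, *An explicit Tauberian theorem taking averaged inputs with an application to counting abelian number fields*, arXiv:2508.20814.

[AO] B. Alberts and E. O'Dorney, *Harmonic analysis and statistics of the first Galois cohomology group*, Res. Math. Sci. 8 (2021), Paper No. 50.

[B] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[EK] P. Erdős and M. Kac, *The Gaussian law of errors in the theory of additive number theoretic functions*, Amer. J. Math. 62 (1940), 738–742.

[FLN] C. Frei, D. Loughran and R. Newton, *The Hasse norm principle for abelian extensions*, Amer. J. Math. 140 (2018), 1639–1685.

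[LF] B. V. Levin and A. S. Fainleib, *Application of some integral equations to problems of number theory*, Russian Math. Surveys 22 (1967), no. 3, 119–204.

[LO] J. C. Lagarias and A. M. Odlyzko, *Effective versions of the Chebotarev density theorem*, in *Algebraic Number Fields* (Durham, 1975), Academic Press, 1977, 409–464.

[LT] R. J. Lemke Oliver and F. Thorne, *The number of ramified primes in number fields of small degree*, Proc. Amer. Math. Soc. 145 (2017), 3201–3210.

[M] J. B. Miller, *Erdős–Kac theorems for discriminants of number fields*, arXiv:2606.07480.

[N] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[RT] A. Rényi and P. Turán, *On a theorem of Erdős–Kac*, Acta Arith. 4 (1958), 71–84.

[T] J. Tavernier, *Counting abelian number fields with restricted ramification type*, arXiv:2507.00448.

[Wi] E. Wirsing, *Das asymptotische Verhalten von Summen über multiplikative Funktionen*, Math. Ann. 143 (1961), 75–102.

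[Wo] M. M. Wood, *On the probabilities of local behaviors in abelian field extensions*, Compos. Math. 146 (2010), 102–128.

[Wr] D. J. Wright, *Distribution of discriminants of abelian extensions*, Proc. London Math. Soc. (3) 58 (1989), 17–50.
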